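# Multiple rank-1 lattices from a single expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kämmerer proved that $O(\log(T/\delta))$ random rank-1 lattices, of suitable prime sizes exceeding $c(T-1)$, determine all trigonometric polynomials with $T$ prescribed frequencies, with probability at least $1-\delta$. We prove this by computing one expectation. Subtract the identity from the normalized Gram matrix of each lattice and multiply the results. The product is a nonnegative integer matrix with small mean, so it is usually zero. It fixes the kernel of the sampling map up to sign, so that kernel is usually zero too. The proof quotes no lemma, improves the constant, and contains a fast reconstruction algorithm.

## 1. The theorem and its known proofs

Let $I\subset\mathbb Z^d$ have $T\ge1$ elements. Call a prime $M$ *admissible* if the elements of $I$ are distinct modulo $M$. Consider $s$ rank-1 lattices and their Fourier matrices,

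$$
\Lambda_\ell=\Big\{\tfrac{j}{M_\ell}z_\ell \bmod 1:\ 0\le j<M_\ell\Big\},
\qquad
A_\ell=\big(e^{2\pi i j\,k\cdot z_\ell/M_\ell}\big)_{0\le j<M_\ell,\ k\in I}.
$$

The vector $A_\ell a$ lists the values of $\sum_{k\in I}a_ke^{2\pi i k\cdot x}$ on $\Lambda_\ell$. The union $\Lambda_1\cup\dots\cup\Lambda_s$ is *reconstructing* if its Fourier matrix has full column rank, that is, if $A_1a=\dots=A_sa=0$ implies $a=0$.

Throughout, given the sizes $M_\ell$, the generating vectors $z_\ell\in\{0,\dots,M_\ell-1\}^d$ are independent and uniform.

**Theorem 1** (Kämmerer [1, Theorem 3.4]). *Let $c>1$, $0<\delta<1$, $\lambda\ge c(T-1)$ and*

$$
s=\left\lceil\Big(\frac c{c-1}\Big)^2\,\frac{\ln(T/\delta)}2\right\rceil .
$$

*Draw $M_1,\dots,M_s$ from the $n$ smallest admissible primes larger than $\lambda$, either with replacement or, if $n\ge s$, without replacement. Then the union is reconstructing with probability at least $1-\delta$.*

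### Previous work

Call $k\in I$ *alias-free* for $\Lambda_\ell$ if $k\cdot z_\ell\not\equiv h\cdot z_\ell\pmod{M_\ell}$ for all other $h\in I$. The proof in [1], which builds on Arnold, Giesbrecht and Roche [3], establishes the *covering condition* that every frequency is alias-free for some lattice. Starting from the probability that two frequencies collide, it uses:

1. a union bound over the possible partners of a frequency;
2. Hoeffding's inequality across the lattices;
3. Hoeffding's comparison theorem for sampling without replacement;
4. a second union bound over the frequencies;
5. the proof of [2, Theorem 4.4], to pass from covering to full rank.

The later treatments known to me also argue one frequency at a time. Kämmerer, Krahmer and Volkmer [4] extend the argument to unknown supports. Kämmerer [5, Section 4] adapts it to Chebyshev polynomials, with the same exponential bound. Cai and Goda [6] work with the same covering condition. Gross, Iwen, Kämmerer and Volkmer [7] achieve covering deterministically, with more nodes.

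There is a routine shortcut: condition on the sizes and replace steps 2 and 3 by a product of probabilities. I regard this standard hashing argument as the simplest known proof and claim no credit for it. It still needs the covering condition and steps 1, 4 and 5.

### What is new

The proof below drops the covering condition and all five steps. It never isolates a frequency or recovers an individual coefficient. We prove the following stronger statement.

**Theorem 2.** *Let $M_1,\dots,M_s$ be any admissible primes, and put $B_\ell=M_\ell^{-1}A_\ell^*A_\ell-\mathrm{Id}$. With probability at least*

$$
1-T\prod_{\ell=1}^s\frac{T-1}{M_\ell},
$$

*we have $B_s\cdots B_1=0$, and the union is reconstructing.*

The collision probability used below is the standard one from universal hashing [8]. Multiplying error operators built from independent samples is familiar from D. Gross's golfing scheme [9], where the product becomes small. The observation here is that for lattices the product has integer entries, so it becomes exactly zero. To my knowledge this proof of Theorem 1 is new.

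Section 2 is the entire proof. Sections 3 and 4 give further consequences and are not needed for it.

## 2. The proof

**Proof of Theorem 2.** The diagonal of $B_\ell$ is zero. For $k\ne h$, summing a geometric series gives

$$
(B_\ell)_{kh}=\frac1{M_\ell}\sum_{j=0}^{M_\ell-1}e^{2\pi i j(h-k)\cdot z_\ell/M_\ell}
=\begin{cases}1,&(h-k)\cdot z_\ell\equiv0\pmod{M_\ell},\\0,&\text{otherwise.}\end{cases}
$$

Since $h-k$ is nonzero modulo the prime $M_\ell$, the residue $(h-k)\cdot z_\ell$ is uniform, so this entry has mean $1/M_\ell$. Hence $(\mathbb EB_\ell)\mathbf 1=\frac{T-1}{M_\ell}\mathbf 1$, where $\mathbf 1$ is the all-ones vector.

The entries of $B_s\cdots B_1$ are nonnegative integers, so their sum is at least $1$ unless they all vanish. By independence,

$$
\mathbb P(B_s\cdots B_1\ne0)
\le\mathbb E\big[\mathbf 1^{\top}B_s\cdots B_1\mathbf 1\big]
=\mathbf 1^{\top}(\mathbb EB_s)\cdots(\mathbb EB_1)\mathbf 1
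=T\prod_{\ell=1}^s\frac{T-1}{M_\ell}.
$$

If $A_\ell a=0$ for all $\ell$, then $B_\ell a=-a$ for all $\ell$, so $a=(-1)^sB_s\cdots B_1a$. Thus $a=0$ whenever the product vanishes. ∎

**Proof of Theorem 1.** Condition on the sizes. Each exceeds $c(T-1)$, so by Theorem 2 the failure probability is at most $Tc^{-s}$. Put $u=(c-1)/c$. Since $4t(1-t)\le1$,

$$
\ln c=\int_0^u\frac{dt}{1-t}\ge\int_0^u4t\,dt=2u^2 .
$$

Therefore $s\ln c\ge2u^2s\ge\ln(T/\delta)$, that is, $Tc^{-s}\le\delta$. ∎

The integral serves only to recover the original constant. The proof shows that $\lceil\log_c(T/\delta)\rceil$ lattices suffice, whatever the joint distribution of the admissible sizes $M_\ell\ge c(T-1)$.

## 3. Consequences and comparison

**Number of nodes.** Suppose $T\ge2$ and $I$ lies in a cube of edge length $\lambda=c(T-1)$. Every prime above $\lambda$ is then admissible, and Bertrand's postulate gives one in $(\lambda,2\lambda]$. Using it for all lattices gives at most

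$$
2c(T-1)\lceil\log_c(T/\delta)\rceil
$$

nodes. This is the dimension-independent $O(T\log T)$ bound of [1]. It holds equally for distinct sizes whenever $(\lambda,2\lambda]$ contains enough primes.

**Fast reconstruction.** Given the samples $y_\ell=A_\ell a$, make one pass of residual correction:

$$
a^{(0)}=0,\qquad
a^{(\ell)}=a^{(\ell-1)}+M_\ell^{-1}A_\ell^*\big(y_\ell-A_\ell a^{(\ell-1)}\big).
$$

Then $a-a^{(\ell)}=-B_\ell(a-a^{(\ell-1)})$. On the event of Theorem 2 we therefore have $a^{(s)}=a$ for every $a$, in exact arithmetic.

Step $\ell$ needs the residues $k\cdot z_\ell\bmod M_\ell$ and two FFTs of length $M_\ell$, so it costs $O(dT+M_\ell\log M_\ell)$ operations. For the sizes above and fixed $c,\delta$, the total is $O(T(d+\log T)\log T)$. This matches [1, 2] without testing which frequencies collide.

**The alias-free estimate.** Applications to approximation use the intermediate result [1, Theorem 3.2]. In the setting of Theorem 1, it says that a fixed $k$ aliases in every lattice with probability at most $\delta/T$.

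We did not need this, but it follows from the same row sums. The event occurs exactly when the nonnegative integer $\prod_\ell(B_\ell\mathbf 1)_k$ is nonzero. Given the sizes, this integer has mean $\prod_\ell (T-1)/M_\ell\le c^{-s}\le\delta/T$.

**A vanishing product does not imply covering.** Take $I=\{0,e_1,e_2,e_3\}\subset\mathbb Z^3$, all sizes equal to $5$, and

$$
z_1=(0,1,2),\qquad z_2=(1,0,2),\qquad z_3=(1,2,0).
$$

The only colliding pair for $\Lambda_\ell$ is $\{0,e_\ell\}$, so the frequency $0$ is never alias-free. Yet the range of $B_2B_1$ is spanned by the coordinate vector indexed by $e_2$, which $B_3$ annihilates. Hence $B_3B_2B_1=0$. The new proof thus rests on a different criterion for full rank.

## 4. A complement: $O(\log\log T)$ lattices suffice

Tracking the support of a kernel vector in the identity $B_\ell a=-a$ reduces the number of lattices further. Successive removal of resolved frequencies appears in [1, Section 4.1] and [7], for lattices selected using $I$. Doubly exponential decay of the number of colliding keys is familiar from multilevel hashing [10]. I have not seen the following consequence for independent random lattices stated before.

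**Theorem 3.** *Let $T\ge2$ and $c>1$, and let $M_1,\dots,M_s\ge c(T-1)$ be admissible primes. For every integer $0\le b\le s$, the union fails to be reconstructing with probability at most*

$$
T^{2^{-b}}c^{-(s-b)}.
$$

*In particular, the failure probability is at most $\delta\in(0,1)$ for*

$$
s=\lceil\log_2(1+\log_cT)\rceil+\lceil\log_c(1/\delta)\rceil+1 .
$$

**Proof.** Put $I_0=I$ and

$$
I_\ell=\{k\in I_{\ell-1}:\ (B_\ell)_{kh}=1\text{ for some }h\in I_{\ell-1}\}.
$$

If $a$ is supported in $I_{\ell-1}$ and $B_\ell a=-a$, then $a$ is supported in $I_\ell$. So failure implies $I_s\neq\emptyset$.

Let $Y_\ell=|I_\ell|/T\in[0,1]$. With $m=|I_{\ell-1}|$, counting ordered pairs in $I_{\ell-1}$ gives

$$
\mathbb E[Y_\ell\mid z_1,\dots,z_{\ell-1}]
\le\frac{m(m-1)}{TM_\ell}
\le\frac{m(m-1)}{cT(T-1)}
\le\frac{Y_{\ell-1}^2}{c}.
$$

Since $Y_{\ell-1}^2\le Y_{\ell-1}$, this yields $\mathbb EY_{s-b}\le c^{-(s-b)}$. By the conditional Jensen inequality it also yields $\mathbb E[Y_\ell^{\alpha}]\le\mathbb E[Y_{\ell-1}^{2\alpha}]$ for $0<\alpha\le1$. Markov's inequality and $b$ applications of the latter bound give

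$$
\mathbb P(Y_s\ge1/T)
\le T^{2^{-b}}\,\mathbb E\big[Y_s^{2^{-b}}\big]
\le T^{2^{-b}}\,\mathbb EY_{s-b}
\le T^{2^{-b}}c^{-(s-b)}.
$$

For the last assertion take $b=\lceil\log_2(1+\log_cT)\rceil$, so that $T^{2^{-b}}\le c$. ∎

For fixed $c,\delta$ and under the cube assumption of Section 3, the same random construction therefore needs only $O(T\log\log T)$ nodes.
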